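# A short proof of the quantitative central limit theorem for the symmetric exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gess and Konarovskyi proved that the non-equilibrium fluctuation field of the symmetric simple exclusion process on the $d$-dimensional discrete torus converges to its Ornstein–Uhlenbeck limit with weak error $O(n^{-\min(d/2,1)})$. We give a short, self-contained proof. Its tools are Taylor's formula, Lindeberg's replacement method and the maximum principle on a finite set. The proof needs weaker hypotheses and gives the rate $n^{-\min(d/2,2)}$, which is sharp in every dimension.

## 1. The result

### 1.1 Setting

We use the normalisations of [GK1]. Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, with Lebesgue measure $dx$ normalised to mass one. Put $\varsigma_k(x)=e^{ik\cdot x}$, and write $g[k]$ for the $k$-th Fourier coefficient of $g$. The Sobolev space $H_s$ consists of the real distributions with
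$$\|g\|_s^2=\sum_{k\in\mathbb Z^d}(1+|k|^2)^s|g[k]|^2<\infty .$$
For $n\ge1$ set
$$N=2n+1,\quad h=\frac{2\pi}N,\quad \kappa=\frac{N^2}2,\quad \Lambda=(h\mathbb Z/2\pi\mathbb Z)^d,\quad K=\{-n,\dots,n\}^d .$$
A *bond* is a pair $b=\{x,x+he_j\}\subset\Lambda$, and $\sigma_b$ is the transposition of its endpoints. We write $x\sim y$ if $\{x,y\}$ is a bond. The exclusion process $\eta_t\in\{0,1\}^\Lambda$ has generator
$$L\phi(\eta)=\kappa\sum_b\big[\phi(\eta\circ\sigma_b)-\phi(\eta)\big].$$
The variables $\eta_0(x)$ are independent with means $\rho_0(x)$, where $\rho_0:\mathbb T^d\to[0,1]$.

The trigonometric interpolation of a function $g$ on $\Lambda$ is
$$\mathrm{ex}\,g=\sum_{k\in K}\Big(N^{-d}\sum_{x\in\Lambda}g(x)e^{-ik\cdot x}\Big)\varsigma_k .$$
It agrees with $g$ on $\Lambda$. Put
$$\rho^n_t=\mathbb E\eta_t,\qquad \hat\rho^n_t=\mathrm{ex}\,\rho^n_t,\qquad \hat\zeta^n_t=N^{d/2}\,\mathrm{ex}(\eta_t-\rho^n_t).$$

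Let $\rho_t$ solve $\partial_t\rho=2\pi^2\Delta\rho$ with initial value $\rho_0$, and put $\chi_t=\rho_t(1-\rho_t)$. The limiting field solves
$$d\zeta_t=2\pi^2\Delta\zeta_t\,dt+2\pi\nabla\cdot(\sqrt{\chi_t}\,dW_t),\qquad \zeta_0=\sqrt{\chi_0}\,W^0. \tag{1.1}$$
Here $W=(W^1,\dots,W^d)$ is a space-time white noise and $W^0$ is an independent spatial white noise, both relative to the normalised measure $dx$.

A *test function* is a map $F:H_J\times H_{-I}\to\mathbb R$ that is Fréchet $C^1$ in the first variable and $C^3$ in the second, with
$$\|F\|:=\sup\|D_1F\|+\sup\|D_2F\|+\sup\|D_2^2F\|_{HS}+\sup\|D_2^3F\|<\infty .$$
The subscript $HS$ denotes the Hilbert–Schmidt norm, and the other norms are operator norms. Every $F$ in the class $C^{1,3}_{l,HS}(H_J,H_{-I})$ of [GK1] is a test function, and $\|F\|\le\|F\|_{C^{1,3}_{l,HS}}$.

**Theorem.** *Let $J\ge0$, $I>d/2+3$ and $\tilde J>J+d/2+2$. Let $\rho_0\in H_{\tilde J}$ take values in $[0,1]$, and let $T>0$. Then, for all $n\ge1$ and all test functions $F$,*
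$$\sup_{0\le t\le T}\big|\mathbb EF(\hat\rho^n_t,\hat\zeta^n_t)-\mathbb EF(\rho_t,\zeta_t)\big|\le C\,n^{-\min(d/2,\,2)}\,\|F\| ,$$
*where $C$ depends only on $d,I,J,\tilde J,T$ and $\|\rho_0\|_{\tilde J}$.*

### 1.2 Previous results

The central limit theorem without a rate is classical; see Ravishankar [Rav] and the history given in [GK1]. I know of two earlier proofs of a rate, both by Gess and Konarovskyi.

Theorem 1.1 of [GK1] is the estimate above with rate $n^{-\min(d/2,1)}$, under the stronger hypotheses $J>\max(d/2,2)$, $I>d+3$ and $\tilde J>J+d+5$. It is therefore contained in our theorem. Its proof compares the generators of the pairs (density, fluctuation field).

The later paper [GK2] treats functionals of the whole trajectory, which we do not consider. It obtains the rate $n^{-\min(d/2,2)}$ relative to a *modified, $n$-dependent* Gaussian process. Relative to the limit (1.1), its main theorem gives $n^{-\min(d/2,1)}$. The proof uses a path-dependent generator comparison, Stein's method of exchangeable pairs, and higher-order correlation estimates of Xu and Zhao [XZ].

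### 1.3 What is new

The main contribution is a proof that removes each of the main difficulties of [GK1].

| Ingredient of [GK1] | Replacement here |
|---|---|
| Differentiability of the Ornstein–Uhlenbeck semigroup in $\rho_0$, and mollification of $\rho(1-\rho)$ | Not needed. The density is deterministic, so we freeze it. |
| Expansion of the generator in Sobolev spaces, with drift, trace and interpolation estimates | The field is the final value of a martingale, and one Taylor expansion suffices. |
| A four-point correlation estimate, adapted from [FPSV, JL] | Only the *sign* of a covariance and a two-point bound are needed. Both are proved from one identity. |
| Stein's method for the initial field, through [Mec] | The same Taylor expansion, applied site by site. |

We use no result from the literature on particle systems or on normal approximation. Beyond calculus, we need only Dynkin's formula for a finite Markov chain and Wiener integrals of deterministic functions.

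The improved rate for the unmodified limit (1.1) in $d\ge3$ also appears to be new. It comes from expanding about the midpoints of bonds. In particular, the optimality assertion in Remark 1.2 of the arXiv version of [GK1] holds only for $d\le2$.

The individual tools are classical. The replacement method is Lindeberg's [Lin]; see [Bol] for martingales. Removing a linear drift with its semigroup is standard in weak error analysis [GKL]. Lemma 2(a) below is Andjel's inequality [And], which for product initial laws also follows from [BBL]. We reprove it in a few lines and claim no novelty for it. The equation for the two-point function, and its study by the maximum principle, are also well known [Rav, LMO].

**Notation.** Put $H=H_{-I}$ and $\varepsilon=N^{-\min(d/2,2)}$, so that $h^2+N^{-d/2}\le C\varepsilon$. All constants, including those in $O(\cdot)$, depend only on the parameters listed in the theorem. For vectors, $O(\cdot)$ refers to the norm.

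## 2. The heat kernel

Let $\Delta_\Lambda g(x)=\sum_{y\sim x}(g(y)-g(x))$. The function $\varsigma_k$ is an eigenfunction of $-2\pi^2\Delta$ and of $-\kappa\Delta_\Lambda$, with respective eigenvalues
$$\lambda_k=2\pi^2|k|^2,\qquad \lambda^n_k=2N^2\sum_{j=1}^d\sin^2(\pi k_j/N).$$
For $|\theta|\le\pi/2$ we have $\sin^2\theta\ge4\theta^2/\pi^2$ and $0\le\theta^2-\sin^2\theta\le\theta^4/3$. Hence $\lambda^n_k\ge8|k|^2$ and $0\le\lambda_k-\lambda_k^n\le Ch^2|k|^4$ for $k\in K$. It follows that
$$\big|\mathbf 1_K(k)\,e^{-r\lambda^n_k}-e^{-r\lambda_k}\big|\le Ch^2|k|^2\qquad(k\in\mathbb Z^d,\ r\ge0). \tag{2.1}$$
Indeed, for $k\in K\setminus\{0\}$ the left side is at most $r(\lambda_k-\lambda^n_k)e^{-r\lambda^n_k}\le(\lambda_k-\lambda^n_k)/\lambda^n_k$. For $k\notin K$ it is at most $1$, while $h|k|>\pi$.

We regard the continuous and discrete heat kernels as $H$-valued functions of $x\in\mathbb T^d$:
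$$p_r(x)=\sum_{k\in\mathbb Z^d}e^{-r\lambda_k}e^{-ik\cdot x}\varsigma_k,\qquad p^n_r(x)=\sum_{k\in K}e^{-r\lambda^n_k}e^{-ik\cdot x}\varsigma_k .$$
By definition, $\mathrm{ex}\,g=N^{-d}\sum_{x\in\Lambda} g(x)p^n_0(x)$. On $\Lambda$ we have
$$\partial_rp^n_r=\kappa\Delta_\Lambda p^n_r,\qquad L\eta(x)=\kappa\Delta_\Lambda\eta(x),\qquad \partial_r\rho^n_r=\kappa\Delta_\Lambda\rho^n_r , \tag{2.2}$$
where the third identity is the expectation of the second.

**Lemma 1.** *Uniformly in $r\ge0$,*
$$\|p_r\|_{C^3(\mathbb T^d;H)}\le C,\qquad \|p^n_r-p_r\|_{C^1(\mathbb T^d;H)}\le Ch^2, \tag{2.3}$$
$$\|\rho_r\|_{C^2}\le C,\qquad \|\hat\rho^n_r-\rho_r\|_J+\|\hat\rho^n_r-\rho_r\|_\infty\le Ch^2. \tag{2.4}$$

*Proof.* Since $\sum_k(1+|k|^2)^{3-I}<\infty$, the series for $p_r(x)$ and for its $x$-derivatives of order at most three converge in $H$, uniformly in $(r,x)$. Their sums are therefore bounded and jointly continuous. The same summability and (2.1) give the second bound in (2.3).

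By Cauchy–Schwarz, $\sum_k(1+|k|)^{J+2}|\rho_0[k]|\le C$, which bounds $\|\rho_r\|_{C^2}$. Let $k'\in K$ be congruent to $k$ modulo $N$. Then $\mathrm{ex}\,\varsigma_k=\varsigma_{k'}$ and $|k'|\le|k|$. Solving both heat equations mode by mode gives
$$\hat\rho^n_r-\rho_r=\sum_{k\in\mathbb Z^d}\rho_0[k]\,\big(e^{-r\lambda^n_k}\varsigma_{k'}-e^{-r\lambda_k}\varsigma_k\big).$$
The bracket is at most $Ch^2(1+|k|)^{J+2}$ in both the $H_J$ norm and the supremum norm. This follows from (2.1) if $k\in K$, and from $h|k|>\pi$ otherwise. Summing over $k$ proves (2.4). ∎

We also use the midpoint rule. Let $\square_x$ be the cube of side $h$ centred at $x\in\mathbb T^d$; it has measure $N^{-d}$. For a $C^2$ function $g$ with values in a Hilbert space, the linear Taylor term integrates to zero over this cube. Thus
$$\Big\|\int_{\square_x}g(y)\,dy-N^{-d}g(x)\Big\|\le Ch^2N^{-d}\|g\|_{C^2}. \tag{2.5}$$

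## 3. Correlations

**Maximum principle.** *Let $w_t(i)$ be $C^1$ in $t$, with $i$ ranging over a finite set. Suppose that $\partial_tw_t(i)\le\theta$ whenever $i$ maximises $w_t$. Then $\max w_t\le\max w_0+\theta t$.*

To see this, note that $M(t)=\max w_t$ is locally Lipschitz. Suppose $M$ is differentiable at $t>0$ and $i$ maximises $w_t$. The nonnegative function $M-w(i)$ vanishes at $t$, so $M'(t)=\partial_tw_t(i)\le\theta$.

For $A\subset\Lambda$ put $\eta^A=\prod_{x\in A}\eta(x)$ and $u_t(A)=\mathbb E\eta_t^A$. For disjoint $A,B\subset\Lambda$ put
$$c_t(A,B)=\mathrm{Cov}(\eta_t^A,\eta_t^B)=u_t(A\cup B)-u_t(A)u_t(B).$$
We write $c_t(x,y)$ for $c_t(\{x\},\{y\})$.

**Lemma 2.** *Let $t\le T$.*

*(a) $c_t(A,B)\le0$ for all disjoint $A,B$.*

*(b) $|c_t(x,y)|\le C\varepsilon$ for all $x\ne y$.*

*Proof.* By independence, $c_0=0$. The generator gives $\partial_tu_t(A)=\kappa\sum_b[u_t(\sigma_bA)-u_t(A)]$. For a given bond $b$, abbreviate
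$$\alpha=u_t(A),\quad\beta=u_t(B),\quad\alpha'=u_t(\sigma_bA),\quad\beta'=u_t(\sigma_bB).$$
Then $\partial_tc_t(A,B)=\kappa\sum_bR_b$, where
$$R_b=u_t(\sigma_b(A\cup B))-u_t(A\cup B)-(\alpha'-\alpha)\beta-\alpha(\beta'-\beta).$$
If $b$ joins $A$ to $B$, then $\sigma_b$ preserves $A\cup B$. Otherwise $b$ misses $A$ or misses $B$, so $\alpha'=\alpha$ or $\beta'=\beta$. Therefore
$$R_b=\begin{cases}2\alpha\beta-\alpha'\beta-\alpha\beta' &\text{if $b$ joins $A$ to $B$,}\\[2pt] c_t(\sigma_bA,\sigma_bB)-c_t(A,B)&\text{otherwise.}\end{cases} \tag{3.1}$$

(a) Let $(A,B)$ maximise $c_t$ among disjoint pairs. In the second case of (3.1), $R_b\le0$ by maximality. In the first case, maximality gives
$$0\le c_t(A,B)-c_t(\sigma_bA,\sigma_bB)=\alpha'\beta'-\alpha\beta .$$
Hence $\alpha'\beta+\alpha\beta'\ge2\sqrt{\alpha\beta\,\alpha'\beta'}\ge2\alpha\beta$, and again $R_b\le0$. The maximum principle with $\theta=0$ proves (a).

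(b) For singletons, (3.1) reads
$$\partial_tc_t(x,y)=\kappa Sc_t(x,y)-\mathbf 1_{x\sim y}\,\kappa\big(\rho^n_t(x)-\rho^n_t(y)\big)^2, \tag{3.2}$$
where
$$S\phi(x,y)=\sum_{b\ne\{x,y\}}\big[\phi(\sigma_bx,\sigma_by)-\phi(x,y)\big].$$
We compare $-c_t$ with the Green function
$$\Gamma=N^{-d}\sum_{k\in K\setminus\{0\}}\frac{\varsigma_k}{\lambda^n_k},\qquad\text{which satisfies}\qquad \kappa\Delta_\Lambda\Gamma=N^{-d}-\mathbf 1_{\{0\}}\ \text{ on }\Lambda.$$
Since $\lambda^n_k\ge8|k|^2$, we have $\max|\Gamma|\le CN^{-d}\sum_{\ell=1}^n\ell^{d-3}$. This is $O(N^{-1})$ for $d=1$, $O(N^{-2}\log N)$ for $d=2$, and $O(N^{-2})$ for $d\ge3$. In every case $\max|\Gamma|\le C\varepsilon$.

By symmetry, $\Gamma$ takes the same value at all $2d$ neighbours $e$ of $0$. The equation at $0$ then gives $\kappa(\Gamma(0)-\Gamma(e))=(1-N^{-d})/(2d)$. So $\phi(x,y)=\Gamma(x-y)$ satisfies, for $x\ne y$,
$$\kappa S\phi(x,y)=2\kappa\Delta_\Lambda\Gamma(x-y)-2\kappa\,\mathbf 1_{x\sim y}\big(\Gamma(0)-\Gamma(x-y)\big)\le2N^{-d}-\frac{\mathbf 1_{x\sim y}}{2d}.$$

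By (2.4) there is a constant $\gamma$ such that $\kappa(\rho^n_t(x)-\rho^n_t(y))^2\le\gamma/(2d)$ whenever $x\sim y$. By (3.2), the function $w_t=-c_t-\gamma\phi$ then satisfies
$$\partial_tw_t\le\kappa Sw_t+2\gamma N^{-d}.$$
At a maximiser of $w_t$ we have $Sw_t\le0$. The maximum principle gives
$$-c_t(x,y)\le2\gamma\max|\Gamma|+2\gamma TN^{-d}\le C\varepsilon .$$
Together with (a), this proves (b). ∎

For a bond $b=\{x,y\}$, let $m_b$ be its midpoint and put
$$\xi_b(\eta)=(\eta(x)-\eta(y))^2=\eta(x)+\eta(y)-2\eta(x)\eta(y).$$
We use Lemma 2 only through the following consequence.

**Corollary 3.** *For $s\le T$ and any deterministic vectors $a_b$ in a real Hilbert space,*
$$\mathbb E\xi_b(\eta_s)=2\chi_s(m_b)+O(\varepsilon), \tag{3.3}$$
$$\mathbb E\Big\|\sum_b\big(\xi_b(\eta_s)-\mathbb E\xi_b(\eta_s)\big)a_b\Big\|^2\le C\sum_b\|a_b\|^2. \tag{3.4}$$

*Proof.* We have
$$\mathbb E\xi_b(\eta_s)=\rho^n_s(x)+\rho^n_s(y)-2\rho^n_s(x)\rho^n_s(y)-2c_s(x,y).$$
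If $b$ has direction $j$, then by (2.4) the values of $\rho^n_s$ at its endpoints are $\rho_s(m_b)\pm\frac h2\partial_j\rho_s(m_b)+O(h^2)$. The terms of order $h$ cancel, and Lemma 2(b) gives (3.3).

For (3.4), expanding in an orthonormal basis reduces the claim to real $a_b$. Splitting into positive and negative parts reduces it to $a_b\ge0$. Treating the three terms of $\xi_b$ separately, it remains to bound the variance of $\sum_ba_b\eta_s^{A_b}$, where $A_b\subset b$. By Lemma 2(a), pairs of disjoint bonds contribute nonpositive terms. Each bond meets at most $4d$ bonds, so
$$\mathrm{Var}\Big(\sum_ba_b\eta_s^{A_b}\Big)\le\sum_{b\cap b'\ne\emptyset}a_ba_{b'}\le4d\sum_ba_b^2 .\qquad∎$$

## 4. Proof of the theorem

Fix $t\le T$, and assume by scaling that $\|F\|\le1$. By (2.4), replacing $\hat\rho^n_t$ by $\rho_t$ changes $F$ by at most $Ch^2$. So, with $f=F(\rho_t,\cdot)$, it suffices to prove
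$$\mathbb Ef(\hat\zeta^n_t)-\mathbb Ef(\zeta_t)=O(\varepsilon).$$

We identify Hilbert–Schmidt bilinear forms on $H$ with elements of the Hilbert space $H\otimes H$, in which $\|v\otimes v'\|=\|v\|\,\|v'\|$. We write $v^{\otimes2}=v\otimes v$. By Taylor's formula, the function $\phi=f$ satisfies, for all $z,v\in H$,
$$\|D^2\phi(z)\|_{HS}\le1,\qquad\Big|\phi(z+v)-\phi(z)-D\phi(z)v-\tfrac12\langle D^2\phi(z),v^{\otimes2}\rangle\Big|\le\|v\|^3. \tag{4.1}$$
The same holds for $\phi=\mathbb Ef(\cdot+G)$, for any integrable random vector $G$. Indeed, the derivatives of $f$ are bounded, so we may differentiate twice under the expectation and average (4.1).

If $\phi$ satisfies (4.1) and $X$ is centred with finite third moment, then
$$\Big|\mathbb E\phi(z+X)-\phi(z)-\tfrac12\langle D^2\phi(z),\mathbb EX^{\otimes2}\rangle\Big|\le\mathbb E\|X\|^3. \tag{4.2}$$
For centred Gaussian $X$, expansion in coordinates gives $\mathbb E\|X\|^4\le3(\mathbb E\|X\|^2)^2$. Hence $\mathbb E\|X\|^3\le3(\mathbb E\|X\|^2)^{3/2}$.

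### Step 1. The Gaussian field

Take the noises independent of the particle system. Solving (1.1) mode by mode gives $\zeta_t=Y+G_0$, where, for $0\le s\le t$,
$$Y=\int_{\mathbb T^d}\sqrt{\chi_0(x)}\,p_t(x)\,W^0(dx),$$
$$G_s=-2\pi\sum_{j=1}^d\int_s^t\!\!\int_{\mathbb T^d}\sqrt{\chi_r(x)}\,\partial_jp_{t-r}(x)\,W^j(dr,dx).$$
These $H$-valued Wiener integrals exist by (2.3). For $r<s$, the increment $G_r-G_s$ is centred Gaussian and independent of $G_s$, with $\mathbb E\|G_r-G_s\|^2\le C(s-r)$. Its covariance is $\int_r^sQ_\tau\,d\tau$, where
$$Q_s=4\pi^2\sum_{j=1}^d\int_{\mathbb T^d}\chi_s(x)\,\big(\partial_jp_{t-s}(x)\big)^{\otimes2}\,dx .$$

Define $U(s,z)=\mathbb Ef(z+G_s)$. Each $U(s,\cdot)$ satisfies (4.1), and
$$U(t,\cdot)=f,\qquad \mathbb EU(0,Y)=\mathbb Ef(\zeta_t).$$
Since $U(r,z)=\mathbb EU(s,z+G_r-G_s)$, inequality (4.2) gives
$$U(r,z)-U(s,z)=\tfrac12\int_r^s\langle D^2U(s,z),Q_\tau\rangle\,d\tau+O\big((s-r)^{3/2}\big).$$
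The derivatives $Df$ and $D^2f$ are Lipschitz in operator norm, so $DU$ and $D^2U$ are jointly continuous in that norm. By the formula for $Q_\tau$, the integrand is then continuous in $(s,\tau,z)$. Thus $U$ is $C^1$ in $(s,z)$, and
$$\partial_sU=-\tfrac12\langle D^2U,Q_s\rangle. \tag{4.3}$$

### Step 2. The particle martingale

For $0\le s\le t$ define
$$Z_s(\eta)=N^{-d/2}\sum_{x\in\Lambda}\big(\eta(x)-\rho^n_s(x)\big)\,p^n_{t-s}(x)\in H .$$
Then $Z_t(\eta_t)=\hat\zeta^n_t$. By (2.2) and the symmetry of $\Delta_\Lambda$,
$$(\partial_s+L)Z_s=0, \tag{4.4}$$
so $Z_s(\eta_s)$ is a martingale.

For a bond $b=\{x,y\}$ with $y=x+he_j$, the jump of $Z_s$ is
$$\nabla_bZ_s(\eta):=Z_s(\eta\circ\sigma_b)-Z_s(\eta)=(\eta(x)-\eta(y))\,v_b .$$
Here, by (2.3) and Taylor expansion about $m_b$,
$$v_b=N^{-d/2}\big(p^n_{t-s}(y)-p^n_{t-s}(x)\big)=N^{-d/2}h\,\big(\partial_jp_{t-s}(m_b)+O(h^2)\big). \tag{4.5}$$
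The rate of quadratic variation is
$$Q^n_s=\kappa\sum_b\big(\nabla_bZ_s(\eta_s)\big)^{\otimes2}=\sum_b\xi_b(\eta_s)\,a_b,$$
where, since $\kappa h^2=2\pi^2$,
$$a_b=\kappa v_b^{\otimes2}=2\pi^2N^{-d}\Big(\big(\partial_jp_{t-s}(m_b)\big)^{\otimes2}+O(h^2)\Big).$$

There are $dN^d$ bonds, and $\|a_b\|\le CN^{-d}$. So (3.4) gives $\mathbb E\|Q^n_s-\mathbb EQ^n_s\|\le CN^{-d/2}$. By (3.3),
$$\mathbb EQ^n_s=4\pi^2\sum_{j=1}^d\ \sum_{b\parallel e_j}N^{-d}\,\chi_s(m_b)\big(\partial_jp_{t-s}(m_b)\big)^{\otimes2}+O(\varepsilon)=Q_s+O(\varepsilon).$$
The last equality is the midpoint rule (2.5). For each $j$, the cubes $\square_{m_b}$ with $b\parallel e_j$ tile the torus, and the integrand is bounded in $C^2$ by Lemma 1. We conclude that
$$\mathbb E\|Q^n_s-Q_s\|\le C\varepsilon . \tag{4.6}$$

### Step 3. Replacing the dynamics

By (4.4), $\partial_sZ_s=-\kappa\sum_b\nabla_bZ_s$. Write $Z=Z_s(\eta_s)$ and $\nabla_bZ=\nabla_bZ_s(\eta_s)$. Dynkin's formula for the finite chain $\eta_s$ gives
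$$\frac d{ds}\mathbb EU(s,Z)=\mathbb E\Big[\partial_sU(s,Z)+\kappa\sum_b\big(U(s,Z+\nabla_bZ)-U(s,Z)-DU(s,Z)\nabla_bZ\big)\Big].$$
By (4.1) and (4.3), the right side equals
$$\tfrac12\,\mathbb E\big\langle D^2U(s,Z),\,Q^n_s-Q_s\big\rangle+O\Big(\kappa\sum_b\|v_b\|^3\Big).$$
The first term is $O(\varepsilon)$, by (4.6) and $\|D^2U\|_{HS}\le1$. By (4.5), the second is $O(N^{2+d}N^{-3d/2-3})=O(N^{-d/2-1})$. Integrating over $[0,t]$ yields
$$\mathbb Ef(\hat\zeta^n_t)=\mathbb EU\big(0,Z_0(\eta_0)\big)+O(\varepsilon). \tag{4.7}$$

### Step 4. Replacing the initial field

Write $Z_0(\eta_0)=\sum_{x\in\Lambda}X_x$ and $Y=\sum_{x\in\Lambda}Y_x$, where
$$X_x=N^{-d/2}\big(\eta_0(x)-\rho^n_0(x)\big)\,p^n_t(x),\qquad Y_x=\int_{\square_x}\sqrt{\chi_0(y)}\,p_t(y)\,W^0(dy).$$
All these vectors are independent and centred, with third absolute moments $O(N^{-3d/2})$. By Lemma 1 and (2.5),
$$\mathbb EX_x^{\otimes2}-\mathbb EY_x^{\otimes2}=N^{-d}\chi_0(x)\,p^n_t(x)^{\otimes2}-\int_{\square_x}\chi_0(y)\,p_t(y)^{\otimes2}\,dy=O(h^2N^{-d}).$$

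Replace the $X_x$ by the $Y_x$ one at a time. At each replacement, condition on the sum $z$ of the other summands, and apply (4.2) with $\phi=U(0,\cdot)$ to both $X_x$ and $Y_x$. The expectation changes by $O(h^2N^{-d}+N^{-3d/2})$. After $N^d$ replacements,
$$\mathbb EU\big(0,Z_0(\eta_0)\big)=\mathbb EU(0,Y)+O(h^2+N^{-d/2})=\mathbb Ef(\zeta_t)+O(\varepsilon).$$
Together with (4.7), this proves the theorem. ∎

## 5. The rate is sharp

Fix $t\in(0,T]$. Two examples show that the exponent $\min(d/2,2)$ cannot be increased in any dimension.

**The order $n^{-2}$.** Take $\rho_0=(1+\cos x_1)/2$ and $F(\rho,\zeta)=\int\rho(x)\cos x_1\,dx$. The error is exactly
$$\tfrac14\big(e^{-t\lambda^n_{e_1}}-e^{-t\lambda_{e_1}}\big).$$
Since $\lambda_{e_1}-\lambda^n_{e_1}=\frac{2\pi^4}{3}N^{-2}+O(N^{-4})$, this is asymptotic to $\frac{\pi^4t}{6}e^{-2\pi^2t}N^{-2}$.

**The order $n^{-d/2}$.** Take $\rho_0\equiv1/3$ and $F(\rho,\zeta)=\sin(\zeta[0])$. The variable $\zeta_t[0]$ is centred Gaussian, so $\mathbb EF(\rho_t,\zeta_t)=0$. The number of particles is conserved, so
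$$\hat\zeta^n_t[0]=N^{-d/2}\sum_{x\in\Lambda}\big(\eta_0(x)-\tfrac13\big).$$
The summands are independent, with variance $2/9$ and third cumulant $2/27$. Hence
$$\mathbb E\exp\big(i\hat\zeta^n_t[0]\big)=\exp\Big(-\frac19-\frac{i}{81}N^{-d/2}+O(N^{-d})\Big).$$
Taking imaginary parts shows that the absolute error is asymptotic to $\frac1{81}e^{-1/9}N^{-d/2}$.
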